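\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, amscd, enumerate, hyperref}

\def\F{\operatorname{Conf}}
\def\DF{\operatorname{DConf}}
\def\sd{\operatorname{sd}}
\def\lk{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Abrams' subdivision theorem for configuration spaces of simplicial complexes of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite simplicial complex $K$ of any dimension, we prove that Abrams' discretized configuration space of $n$ points on the $j$-th barycentric subdivision of $K$ is an equivariant strong deformation retract of the usual configuration space $\F(K,n)$ whenever $n\leq 2^j+1$. The bound is optimal in every positive dimension. This answers a question of An, Drummond-Cole and Knudsen for simplicial complexes, and unifies the classical deleted product theorem ($n=2$) with Abrams' theorem on subdivided graphs. The result follows from a general criterion for sufficient subdivision. We also show that, in contrast with the case of graphs, fineness alone is never a sufficient condition when $\dim K\geq2$ and $n\geq3$.
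\end{abstract}

\section{Introduction and main results}

Let $K$ be a finite simplicial complex and let $n\geq2$. The configuration space
$$\F(K,n)=\{(x_1,\ldots,x_n)\in |K|^n\colon x_i\neq x_j \text{ for } i\neq j\}$$
contains the finite cell complex $\DF(K,n)$ formed by the products of $n$ pairwise disjoint closed simplices of $K$. This is the discretized configuration space of Abrams~\cite{Ab}, known in topological combinatorics as the $n$-fold deleted product. The symmetric group $\Sigma_n$ acts freely on both spaces. The discrete space is open to combinatorial methods, but it depends on the triangulation and may have the wrong homotopy type. For the $m$-simplex, for instance, it is a wedge of spheres of dimension $m-n+1$ when $n\leq m+1$~\cite{AGH}. The basic problem is to decide how $K$ has to be subdivided so that the inclusion
\begin{equation}\label{inclusion}
\DF(K,n)\hookrightarrow\F(K,n)
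\end{equation}
becomes a homotopy equivalence.

There are two classical answers. For $n=2$ no subdivision is needed (Shapiro~\cite{Sh}, Hu~\cite{Hu}). For graphs, Abrams proved that any sufficiently fine subdivision works. In the sharp form of his theorem~\cite{KKP,PS}, paths joining distinct vertices of degree other than two must have at least $n-1$ edges, and cycles must have at least $n+1$ edges. Much of what is known about graph braid groups has been obtained through this result.

In higher dimensions, An, Drummond-Cole and Knudsen~\cite[Theorem~2.8]{ADK} showed that $\F(K,n)$ is the colimit of the discrete spaces over an infinite system of subdivisions. In a remark following that theorem they ask whether a finite amount of subdivision suffices, and point out that the proof for graphs, which rests on asphericity, breaks down. Gonz\'alez and Gonz\'alez~\cite[Section~1]{GG} likewise record that no analogue of Abrams' conditions is known beyond dimension one. The closest positive results concern specific square tilings: those of rectangles (Plachta~\cite{Pl}; Alpert, Bauer, Kahle, MacPherson and Spendlove~\cite{ABKMS}) and those of oriented surfaces (Wawrykow~\cite{Wa}, who also suggests adaptations to certain higher dimensional manifolds). Wiltshire-Gordon~\cite{WG} gives a finite model of a different kind for $\F(K,n)$, which does not address~(\ref{inclusion}).

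Our main result solves the problem for all simplicial complexes. Write $\sd^jK$ for the $j$-th barycentric subdivision of $K$.

\begin{theorem}\label{main}
Let $K$ be a finite simplicial complex and let $j\geq0$. If $n\leq 2^j+1$, then $\DF(\sd^jK,n)$ is a $\Sigma_n$-equivariant strong deformation retract of $\F(K,n)$.
\end{theorem}

Thus $\lceil\log_2(n-1)\rceil$ barycentric subdivisions suffice, whatever the dimension and the singularities of $K$, for ordered as well as for unordered configurations. The case $j=0$ is the theorem of Shapiro and Hu. For a graph, the hypothesis says that each edge is cut into at least $n-1$ pieces.

Theorem~\ref{main} comes from a general criterion. A simplicial complex can be built one vertex at a time, by attaching cones. A \emph{layered subdivision} (Definition~\ref{layered}) is built in the same way, except that each cone is triangulated compatibly with its radial projection onto the part already constructed. Its \emph{depth} is the least number of edges in a path from the apex of one of these cones to the base of that cone. Every subdivision of a simplicial graph is layered, and its depth is the least number of pieces into which an edge is cut.

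\begin{theorem}\label{criterion}
Let $K$ be a finite simplicial complex and let $r\geq1$.
\begin{enumerate}[(I)]
\item If $L$ is a layered subdivision of $K$ of depth at least $n-1$, then $\DF(L,n)$ is a $\Sigma_n$-equivariant strong deformation retract of $\F(L,n)\cong\F(K,n)$.
\item If $L$ is a layered subdivision of $K$ of depth at least $r$, then $\sd L$ is a layered subdivision of $K$ of depth at least $2r$.
\item $K$ has a layered subdivision of depth at least $r$ in which, for every $d$, each $d$-simplex of $K$ is cut into at most $d!\,r^d$ simplices of dimension $d$.
\end{enumerate}
\end{theorem}

Since $K$ is a layered subdivision of itself, of depth at least~$1$, items (I) and (II) imply Theorem~\ref{main}. Item (III) gives more economical models, with at most $d!\,(n-1)^d$ top simplices in each $d$-simplex.

We do not claim that being layered is necessary. However, the numerical bound cannot be improved, and some structural hypothesis is unavoidable.

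\begin{theorem}\label{limits}
\begin{enumerate}[(I)]
\item For every $d\geq1$ and $j\geq0$, there is a pure contractible $d$-dimensional complex $K$ such that $\DF(\sd^jK,2^j+2)$ and $\F(K,2^j+2)$ have different Euler characteristics.
\item Let $\dim K\geq2$ and $n\geq3$. Every subdivision of $K$ has further subdivisions $L$ for which the sum of the Betti numbers of $\DF(L,n)$ is arbitrarily large.
\end{enumerate}
\end{theorem}

So the statement that \emph{every} sufficiently fine subdivision works holds precisely in the two classical situations, $n=2$ and $\dim K\leq1$.

Here is an application to Tverberg-type problems. An \emph{almost $n$-embedding} of a complex is a map to Euclidean space under which no $n$ pairwise disjoint simplices have a common image point. The condition becomes more restrictive as the complex is subdivided.

\begin{corollary}
Let $k\geq3$, $\dim K=k(n-1)$ and $n\leq2^j+1$. If $\sd^jK$ has an almost $n$-embedding in $\mathbb{R}^{kn}$, then so does every subdivision of $K$.
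\end{corollary}
\begin{proof}
By Mabillard and Wagner~\cite{MW}, a finite complex $L$ of dimension $k(n-1)$ has such a map if and only if there is a $\Sigma_n$-equivariant map from $\DF(L,n)$ to the unit sphere in the orthogonal complement of the diagonal of $(\mathbb{R}^{kn})^n$. For any subdivision $L$ of $K$, Theorem~\ref{main} gives an equivariant map $\DF(L,n)\subset\F(K,n)\to\DF(\sd^jK,n)$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{criterion}(I) sorts the points of a configuration by their heights in the last cone, and then projects them onto its base. Sorting along one coordinate at a time goes back to Fox and Neuwirth~\cite{FN}. Our triangulated cones are a combinatorial version of the tent pitching construction from mesh generation~\cite{EGSU}. The point that makes them useful here is that they are closed under barycentric subdivision. An exponential gain under barycentric subdivision, similar to the one in Theorem~\ref{main}, appears in Dochtermann's work on Hom complexes~\cite{Do}.
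\end{remark}

The paper is organized as follows. Section~\ref{review} recalls two standard tools. Layered subdivisions are constructed in Section~\ref{subdivisions}, where items (II) and (III) of Theorem~\ref{criterion} are proved. Item (I) is proved in Section~\ref{comparison}, and Theorem~\ref{limits} in Section~\ref{counting}.

\section{Review of homotopy tools}\label{review}

Simplices are regarded as nonempty finite sets of vertices, and $\#\sigma$ is the cardinality of $\sigma$. The \emph{carrier} of a point is the smallest simplex containing it. We write $K-W$ for the subcomplex of simplices that miss a set $W$ of vertices, and $K[W]$ for the subcomplex of simplices contained in $W$. Distances between vertices are measured in the 1-skeleton.

An open subset of a compact polyhedron has a locally finite triangulation, and finitely many given closed subpolyhedra of it can be taken to be subcomplexes. This applies to all the configuration spaces below.

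\begin{lemma}[Gluing; see \cite{DI,WZZ}]\label{gluing}
Let $f\colon Y\to Z$ be a map, and let $\{Y_a\}$ and $\{Z_a\}$ be finite covers with $f(Y_a)\subseteq Z_a$. Assume that each of the two covers is either an open cover or a cover of a CW complex by subcomplexes. If $f\colon\bigcap_{a\in A}Y_a\to\bigcap_{a\in A}Z_a$ is a weak homotopy equivalence for every nonempty set $A$ of indices, then so is $f$.
\end{lemma}

Indeed, each of $Y$ and $Z$ is weakly equivalent to the homotopy colimit of the intersections of its cover. The second tool is a special case of Smale's Vietoris theorem.

\begin{lemma}[\cite{Sm}]\label{smale}
A piecewise linear map between compact polyhedra is a homotopy equivalence if the inverse image of every point is nonempty and contractible.
\end{lemma}

\section{The subdivisions}\label{subdivisions}

\subsection{Scheduled cones}

\begin{definition}
A \emph{schedule} $T$ on a finite simplicial complex $B$ assigns to each vertex $b$ a finite set $T_b\subset(0,1)$, in such a way that $T_b\cap T_c=\varnothing$ whenever $\{b,c\}$ is an edge. A \emph{$b$-interval} is the closure of a component of $[0,1]-T_b$.

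The vertices of the \emph{scheduled cone} $\Gamma_T(B)$ are an \emph{apex} $v$ and the pairs $a=(b,J)$, where $b$ is a vertex of $B$ and $J$ is a $b$-interval. Put $p(a)=b$, $J(a)=J$ and $J(v)=\{1\}$. A nonempty set $\sigma$ of vertices is a simplex if
\begin{itemize}
\item its \emph{base} $p(\sigma)=\{p(a)\colon a\in\sigma,\ a\neq v\}$ is empty or a simplex of $B$, and
\item $J(\sigma)=\bigcap_{a\in\sigma}J(a)$ is nonempty.
\end{itemize}
Identifying $b$ with the vertex $(b,J)$ for which $0\in J$ makes $B$ a subcomplex of $\Gamma_T(B)$. The \emph{depth} of the cone is the distance from $v$ to $B$ (infinite if $B$ is empty).
\end{definition}

A subcomplex $B'\subseteq B$ determines a subcomplex $\Gamma_T(B')\subseteq\Gamma_T(B)$. Note that $(b,J)$ is adjacent to $v$ if and only if $1\in J$.

For a simplex $\beta$ of $B$ and $t\in[0,1]$, put
$$T_\beta=\bigcup_{b\in\beta}T_b\qquad\text{and}\qquad\beta(t)=\{(b,J)\colon b\in\beta,\ t\in J\}.$$
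As the union defining $T_\beta$ is disjoint, a simplex $\sigma$ with base $\beta$ is of one of three types.
\begin{itemize}
\item \emph{Horizontal}: $\sigma=\beta(t)$ with $t\notin T_\beta$. It has one vertex over each $b\in\beta$, and $J(\sigma)$ is the closure of the component of $[0,1]-T_\beta$ containing $t$.
\item \emph{Vertical}: $\sigma=\beta(t)$ with $t\in T_b$ for some $b\in\beta$. It has two vertices over $b$ and one over every other vertex of $\beta$, and $J(\sigma)=\{t\}$.
\item \emph{Terminal}: $\sigma=\beta(1)\cup\{v\}$, and $J(\sigma)=\{1\}$.
\end{itemize}
Listed by increasing $t$, with the terminal simplex last, these simplices form the \emph{column} over $\beta$. The column starts at $\beta=\beta(0)$, and each vertical simplex is the union of its two neighbors, which are horizontal. In all three cases,
\begin{equation}\label{saturated}
\sigma=\{a\colon a=v\text{ or }p(a)\in\beta,\ \text{ and }\ J(a)\supseteq J(\sigma)\}.
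\end{equation}

\begin{example}
Let $B$ be a path with vertices $b_1,b_2,b_3$, and take $T_{b_2}=\{1/4\}$ and $T_{b_1}=T_{b_3}=\{1/2\}$. Then $\Gamma_T(B)$ is the barycentric subdivision of a triangle, with the barycenter lying over $b_2$. Its depth is~$2$.
\end{example}

Define the \emph{height} $h\colon|\Gamma_T(B)|\to[0,1]$ by setting $h(a)=\min J(a)$ on vertices and extending affinely. Then $h^{-1}(0)=|B|$ and $h^{-1}(1)=\{v\}$. For a point $x=\lambda v+\sum_{a\neq v}x_a\,a$ other than $v$, set
$$p(x)=\frac1{1-\lambda}\sum_{a\neq v}x_a\,p(a)\in|B|.$$
The \emph{ray} over $z\in|B|$ is $p^{-1}(z)\cup\{v\}$.

\begin{lemma}\label{rays}
Let $z\in|B|$ have carrier $\beta$. The ray over $z$ is an arc from $z$ to $v$ along which $h$ is strictly increasing. The carriers of its points run through the column over $\beta$ in order, and end with $\{v\}$. The map $x\mapsto(1-h(x))\,p(x)+h(x)\,v$ is a homeomorphism from $|\Gamma_T(B)|$ to the ordinary cone $|v*B|$. It fixes $|B|$ and carries $|\Gamma_T(B')|$ onto $|v*B'|$ for every subcomplex $B'$.
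\end{lemma}
\begin{proof}
The carrier of a point of $p^{-1}(z)$ has base $\beta$. The ray meets each horizontal simplex of the column in one point. It meets a vertical simplex in the segment joining the points of its two neighbors; along this segment, weight passes from one vertex to a vertex of larger height. It meets the terminal simplex in the segment joining the point of $\beta(1)$ to $v$. This proves the first two assertions. The map in the statement is therefore a continuous bijection between compact Hausdorff spaces, and it clearly has the remaining properties.
\end{proof}

\subsection{Layered subdivisions}

\begin{definition}\label{layered}
A \emph{layered subdivision} of $K$ is a complex $L$, together with a subcomplex $L(A)$ for each subcomplex $A\subseteq K$, obtained by the following recursion. If $K$ is empty, so is $L$. Otherwise, choose a vertex $v$ of $K$, a layered subdivision $L'$ of $K-v$, and a schedule $T$ on $B=L'(\lk(v,K))$. Let
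$$L=L'\cup_B\Gamma_T(B),$$
where the apex of the cone is $v$, and let
$$L(A)=\begin{cases}L'(A),&\text{if }v\notin A,\\ L'(A-v)\cup\Gamma_T\big(L'(\lk(v,A))\big),&\text{if }v\in A.\end{cases}$$
The \emph{depth} of $L$ is the minimum of the depths of the cones used in the recursion.
\end{definition}

By Lemma~\ref{rays} and induction, there is a homeomorphism $|L|\to|K|$ carrying $|L(A)|$ onto $|A|$ for every $A$. It is in this sense that $L$ subdivides $K$. In particular, $A\mapsto L(A)$ preserves unions and intersections. For a simplex $\tau$ of $K$, we write $L(\tau)$ for the value on the subcomplex of faces of $\tau$. Taking all the sets $T_b$ to be empty gives $L=K$.

\begin{proof}[Proof of Theorem~\ref{criterion}(III)]
At each stage, let $T_b$ consist of one point from each interval $(k/r,(k+1)/r)$, $1\leq k\leq r-1$, using different points for different $b$. Give the vertices over $b$ the levels $0,\ldots,r-1$, in order, and give $v$ level $r$. Levels of adjacent vertices differ by at most one, so the depth is at least $r$. The column over a $(d-1)$-simplex contains $d(r-1)+1\leq dr$ simplices of dimension $d$, and the count follows by induction on $d$.
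\end{proof}

\subsection{Barycentric subdivision}

Theorem~\ref{criterion}(II) follows, by induction on the number of vertices of $K$, from the next result.

\begin{proposition}
For any schedule $T$ on $B$, there is a schedule $T'$ on $\sd B$ and an isomorphism $\sd\Gamma_T(B)\cong\Gamma_{T'}(\sd B)$ which fixes $v$ and $\sd B$, and which carries $\sd\Gamma_T(B')$ onto $\Gamma_{T'}(\sd B')$ for every subcomplex $B'$. The depth of $\Gamma_{T'}(\sd B)$ is at least twice that of $\Gamma_T(B)$.
\end{proposition}
\begin{proof}
Put $\delta_\beta=\varepsilon\cdot\#\beta$, where $\varepsilon>0$ is so small that every $\delta_\beta$ is less than a quarter of the distance between any two points of $\{0,1\}\cup\bigcup_bT_b$. The vertices of $\sd B$ are the simplices $\beta$ of $B$, and we set
$$T'_\beta=\{t\pm\delta_\beta\colon t\in T_\beta\}\cup\{1-\delta_\beta\}.$$
This is a schedule, because $\beta\subsetneq\beta'$ implies $\delta_\beta<\delta_{\beta'}$. The $\beta$-intervals of $T'$ correspond, in order, to the simplices $\sigma$ of the column over $\beta$. Namely, $\sigma$ corresponds to
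$$J'(\sigma)=\begin{cases}[t-\delta_\beta,t+\delta_\beta]\cap[0,1],&\text{if }J(\sigma)=\{t\},\\ [s+\delta_\beta,t-\delta_\beta],&\text{if }J(\sigma)=[s,t]\text{ with }0<s<t,\\ [0,t-\delta_\beta],&\text{if }J(\sigma)=[0,t].\end{cases}$$
Hence $\{v\}\mapsto v$ and $\sigma\mapsto(p(\sigma),J'(\sigma))$ define a bijection between the vertex sets of $\sd\Gamma_T(B)$ and $\Gamma_{T'}(\sd B)$. It fixes $\sd B$ and respects the subcomplexes in the statement.

Barycentric subdivisions are flag complexes. So is $\Gamma_{T'}(\sd B)$, since $\sd B$ is flag and pairwise intersecting intervals have a common point. It therefore suffices to compare edges. For the apex, observe that $v\in\sigma$ if and only if $1\in J'(\sigma)$. Now let $\sigma\neq\sigma'$ have nonempty bases $\beta$ and $\beta'$. If the bases are not nested, neither complex has an edge from $\sigma$ to $\sigma'$. If $\beta=\beta'$, both complexes have such an edge precisely when $\sigma$ and $\sigma'$ are consecutive in the column.

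Finally, suppose $\beta\subsetneq\beta'$. By~(\ref{saturated}), $\sigma\subset\sigma'$ if and only if $J(\sigma)\supseteq J(\sigma')$. We must show that this happens if and only if $J'(\sigma)$ meets $J'(\sigma')$. We use $T_\beta\subseteq T_{\beta'}$ and $\delta_\beta<\delta_{\beta'}$.
\begin{itemize}
\item If $J(\sigma')=\{t\}$, then $J'(\sigma')$ contains all points of $[0,1]$ within $\delta_\beta$ of $t$. By the choice of $\varepsilon$, it meets $J'(\sigma)$ exactly when $t\in J(\sigma)$.
\item If $\sigma'$ is horizontal and $J(\sigma)=\{t\}$, then $t$ is not interior to $J(\sigma')$, so $J'(\sigma')$ has distance at least $\delta_{\beta'}$ from $t$. Both conditions fail.
\item If both simplices are horizontal, then either $J(\sigma)\supseteq J(\sigma')$, and then $J'(\sigma)\supseteq J'(\sigma')$, or else $J(\sigma)$ and $J(\sigma')$ have disjoint interiors, and then $J'(\sigma)\cap J'(\sigma')=\varnothing$.
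\end{itemize}
This establishes the isomorphism.

For the depth, let $g$ be the distance from $v$ in $\Gamma_T(B)$, and put $\hat g(\sigma)=\min_\sigma g+\max_\sigma g$. Since the values of $g$ on a simplex differ by at most one, $\hat g$ changes by at most one along an edge of $\sd\Gamma_T(B)$. It vanishes at $\{v\}$, and on $\sd B$ it is at least twice the depth of $\Gamma_T(B)$.
\end{proof}

\section{Comparison of configuration spaces}\label{comparison}

The induction requires a statement in which different points range over different subcomplexes, and only some pairs of points are kept apart. Let $G$ be a simple graph with finite vertex set $I$, and let $(L_i)_{i\in I}$ be subcomplexes of a complex $L$. Define subspaces of $\prod_i|L_i|$ by
\begin{align*}
\F_G(L_i)&=\{x\colon x_i\neq x_j\text{ for every edge $ij$ of $G$}\},\\
\DF_G(L_i)&=\{x\colon x_i\text{ and }x_j\text{ have disjoint carriers for every edge $ij$ of $G$}\}.
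\end{align*}

\begin{theorem}\label{general}
Let $L$ be a layered subdivision of $K$ of depth at least $r\geq1$, let $\#I\leq r+1$, and let $(K_i)_{i\in I}$ be subcomplexes of $K$. Then the inclusion $\DF_G(L(K_i))\hookrightarrow\F_G(L(K_i))$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{criterion}(I), assuming Theorem~\ref{general}]
Take $G$ to be the complete graph on $n$ vertices, and $K_i=K$. Then $\DF(L,n)\hookrightarrow\F(L,n)$ is a weak equivalence. Since $\Sigma_n$ acts freely, the inclusion of orbit spaces is one too. The orbit spaces form a polyhedral pair, so Whitehead's theorem gives a strong deformation retraction of one onto the other. It lifts to an equivariant one.
\end{proof}

We prove Theorem~\ref{general} by induction on the number of vertices of $K$, the case of empty $K$ being trivial. The two spaces are covered by the closed subpolyhedra $\DF_G(L(\tau_i))$ and $\F_G(L(\tau_i))$, where $(\tau_i)$ runs over the tuples of simplices $\tau_i\in K_i$. Corresponding intersections of these subspaces are both empty or again of the same form. By Lemma~\ref{gluing}, it is enough to fix a tuple $(\tau_i)$ of simplices of $K$ and to compare
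$$D=\DF_G(L(\tau_i))\qquad\text{with}\qquad C=\F_G(L(\tau_i)).$$

Write $L=L'\cup_B\Gamma_T(B)$, with apex $v$, as in Definition~\ref{layered}. Extend $p$ and $h$ to maps $p\colon|L|-\{v\}\to|L'|$ and $h\colon|L|\to[0,1]$ by letting $p$ be the identity and $h$ be zero on $|L'|$. For a vertex $b$ of $L'$ outside $B$, put $T_b=\varnothing$ and $J(b)=[0,1]$. By Lemma~\ref{rays}, a point other than $v$ is determined by its images under $p$ and $h$.

Call $i\in I$ \emph{grounded} if $v\notin\tau_i$, and put $B_i=L'(\tau_i-\{v\})$. Then $L(\tau_i)=B_i$ if $i$ is grounded, and $L(\tau_i)=\Gamma_T(B_i)$ otherwise.

\subsection{Ordering a configuration}

For points $x,x'$ of $|L|$, write $x\prec x'$ if
$$h(x)<h(x'),\qquad\text{or}\qquad x\neq v\neq x'\ \text{ and }\ p(x)\neq p(x').$$
This is an open condition on $(x,x')$, and it implies $x\neq x'$ and $x\neq v$. For simplices $\sigma,\sigma'$ of $L$, write $\sigma\prec\sigma'$ if $v\notin\sigma$ and
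$$h(a)<h(a')\quad\text{for all $a\in\sigma$ and $a'\in\sigma'-\{v\}$ with $p(a)=p(a')$.}$$
This condition passes to faces, and it implies $\sigma\cap\sigma'=\varnothing$. Neither relation is asserted to be antisymmetric or transitive.

\begin{lemma}\label{monotone}
Let $x$ and $x'$ have carriers $\sigma$ and $\sigma'$.
\begin{enumerate}[(a)]
\item If $\sigma\prec\sigma'$, then $x\prec x'$.
\item Each of the conditions $x\prec x'$ and $\sigma\prec\sigma'$ persists when $x$ moves down its ray or $x'$ moves up its ray.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $x\neq v$, and we may assume that $x'\neq v$ and $p(x)=p(x')=\sum z_b\,b$, with all $z_b>0$. Then
$$h(x)\leq\sum_bz_b\max_{a\in\sigma,\ p(a)=b}h(a)<\sum_bz_b\min_{a'\in\sigma'-\{v\},\ p(a')=b}h(a')\leq h(x').$$
Part (b) is clear for points. For carriers it follows from Lemma~\ref{rays}: as one goes up a column, the lowest and the highest vertex over a given $b$ can only go up.
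\end{proof}

For a total order $\omega$ on $I$, let $C_\omega$ be the set of $x\in\prod_i|L(\tau_i)|$ such that $x_i\prec x_j$ for every edge $ij$ of $G$ in which $i$ precedes $j$. Define $D_\omega$ by imposing the same conditions on the carriers. Then $C_\omega$ is an open subset of $C$, $D_\omega$ is a subcomplex of $D$, and $D_\omega\subseteq C_\omega$.

\begin{lemma}\label{cover}
The sets $C_\omega$ cover $C$, and the subcomplexes $D_\omega$ cover $D$.
\end{lemma}
\begin{proof}
If $x\neq x'$ and $h(x)\leq h(x')$, then $x\prec x'$. So a point of $C$ lies in $C_\omega$ for any $\omega$ that lists its coordinates by weakly increasing height.

For a simplex $\sigma$ of $L$, let $t(\sigma)=0$ if $\sigma\in L'$, and let $t(\sigma)$ be the midpoint of $J(\sigma)$ otherwise. Then $t(\sigma)\in J(a)$ for all $a\in\sigma$, and $t(\sigma)=1$ if and only if $v\in\sigma$. Moreover, if $t(\sigma)\in T_b$ for some $b\in p(\sigma)$, then $\sigma$ is the vertical simplex $p(\sigma)(t(\sigma))$. As above, it suffices to show that disjoint simplices with $t(\sigma)\leq t(\sigma')$ satisfy $\sigma\prec\sigma'$.

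If $v$ were in $\sigma$, it would also be in $\sigma'$. So $v\notin\sigma$. Let $a\in\sigma$ and $a'\in\sigma'-\{v\}$ lie over the same vertex $b$. They are distinct, so their heights differ. If $h(a')<h(a)$, then
$$t(\sigma')\leq\max J(a')\leq\min J(a)\leq t(\sigma).$$
All four numbers are then equal and belong to $T_b$. So $\sigma$ is vertical and contains $a'$, a contradiction.
\end{proof}

Fix a nonempty set $\Omega$ of total orders on $I$, and put $C_\Omega=\bigcap_{\omega\in\Omega}C_\omega$ and $D_\Omega=\bigcap_{\omega\in\Omega}D_\omega$. By Lemmas~\ref{gluing} and~\ref{cover}, it remains to prove that $D_\Omega\hookrightarrow C_\Omega$ is a weak equivalence.

\subsection{Projection onto the base}

Draw an arrow $i\to j$ whenever $ij$ is an edge of $G$ and $i$ precedes $j$ in some $\omega\in\Omega$. Thus $C_\Omega$ and $D_\Omega$ are defined by one condition for each arrow. Let $S\subseteq I$ be the set of indices that are grounded or are the tail of an arrow. For $i\in S$, we have $x_i\neq v$ throughout $C_\Omega$, and the carrier of $x_i$ avoids $v$ throughout $D_\Omega$. If $\tau_i=\{v\}$ for some $i\in S$, then both spaces are empty. So we assume that $B_i\neq\varnothing$ for all $i\in S$.

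Let $C'$ consist of the tuples $(x_i)_{i\in S}$ with $x_i\in|L(\tau_i)|-\{v\}$ and $x_i\prec x_j$ for every arrow $i\to j$ within $S$. Let $D'\subseteq C'$ consist of the tuples whose carriers avoid $v$ and satisfy the corresponding conditions.

\begin{lemma}\label{forget}
Forgetting the coordinates outside $S$ gives homotopy equivalences $C_\Omega\to C'$ and $D_\Omega\to D'$.
\end{lemma}
\begin{proof}
An index $i\notin S$ is not grounded and is the tail of no arrow. By Lemma~\ref{monotone}(b), moving all such coordinates up their rays to $v$ preserves both $C_\Omega$ and $D_\Omega$. This deformation retracts the two spaces onto the subspaces where $x_i=v$ for all $i\notin S$, which are copies of $C'$ and $D'$.
\end{proof}

Call an edge of $G$ \emph{rigid} if it carries arrows in both directions, or if it carries an arrow whose head is grounded. Both ends of a rigid edge lie in $S$. Let $H$ be the graph with vertex set $S$ formed by the rigid edges. Any other edge is \emph{flexible}. It carries a single arrow, written $i\Rightarrow j$; its head $j$ is not grounded, and $i$ precedes $j$ in every order of $\Omega$.

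For points other than $v$, the conditions attached to a rigid edge $ij$ are equivalent to $p(x_i)\neq p(x_j)$. Indeed, if $p(x_i)=p(x_j)$, they would require two opposite strict inequalities between heights, or a height smaller than zero. For the same reason, for simplices avoiding $v$ they are equivalent to the disjointness of the bases. Hence $\pi(x)=(p(x_i))_{i\in S}$ defines a commutative square
\begin{equation}\label{square}
\begin{CD}
D' @>>> C'\\
@V{\pi}VV @VV{\pi}V\\
\DF_H(B_i) @>>> \F_H(B_i).
\end{CD}
\end{equation}
The bottom inclusion is a weak equivalence by the inductive hypothesis, applied to the layered subdivision $L'$ of $K-v$. We show that the vertical maps are homotopy equivalences. Fix $\omega_0\in\Omega$.

\begin{lemma}\label{continuous}
The map $\pi\colon C'\to\F_H(B_i)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Choose $\eta_i\in[0,1)$ for $i\in S$ so that $\eta_i=0$ for grounded $i$, while the other $\eta_i$ are positive and strictly increasing along $\omega_0$. Then $\eta_i<\eta_j$ whenever $i\Rightarrow j$. Placing $x_i$ at height $\eta_i$ over $z_i$ defines a section of $\pi$. Moving each height linearly to $\eta_i$, with $\pi(x)$ fixed, deformation retracts $C'$ onto the image of this section.
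\end{proof}

\subsection{The discrete fibers}

The hypothesis on the depth is used only in this subsection.

\begin{lemma}\label{short}
A directed path of flexible arrows within $S$ has at most $r-1$ arrows.
\end{lemma}
\begin{proof}
The indices on such a path increase along $\omega_0$, so they are distinct. Since $\#I\leq r+1$, a path with $r$ or more arrows would pass through all of $I$. Every order in $\Omega$ would then be the order of the path, so the last index would be the tail of no arrow. It is not grounded either, being the head of a flexible arrow. So it would not lie in $S$.
\end{proof}

\begin{lemma}\label{discrete}
The map $\pi\colon D'\to\DF_H(B_i)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
Since $p$ is simplicial on $L-v$, the map $\pi$ is a piecewise linear map of compact polyhedra. Fix $z\in\DF_H(B_i)$ and let $\beta_i$ be the carrier of $z_i$. By Lemma~\ref{smale}, it suffices to show that $P=\pi^{-1}(z)$ is nonempty and contractible. The conditions attached to rigid edges hold automatically over $z$, so only the flexible arrows matter. For $i\in S$, let $\ell(i)\leq r-1$ be the largest number of arrows in a directed path of flexible arrows within $S$ that ends at $i$.

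We first construct a point $y\in P$, placing each coordinate as low as possible. The carriers $\sigma_i$ of the $y_i$ are chosen in the order $\omega_0$. If $i$ is grounded, let $\sigma_i=\beta_i$. If $i$ is not grounded, $\sigma_i$ will be a horizontal simplex over $\beta_i$ such that
\begin{equation}\label{distance}
\text{each vertex of $\sigma_i$ is within distance $\ell(i)$ of $B$ in $\Gamma_T(B)$.}
\end{equation}
In either case, $y_i$ is the unique point of $\sigma_i$ over $z_i$.

Suppose that $i$ is not grounded. Call a vertex $a$ an \emph{obstacle} if $p(a)\in\beta_i$ and $a\in\sigma_j$ for some $j\Rightarrow i$. If there are no obstacles, let $\sigma_i=\beta_i$. Otherwise, each obstacle is a vertex of $\Gamma_T(B)$ within distance $\ell(i)-1\leq r-2$ of $B$. This follows from~(\ref{distance}) for $j$ when $j$ is not grounded; when $j$ is grounded, the obstacle lies in $B$. As the depth is at least $r$, no obstacle $a$ is adjacent to $v$. So $\max J(a)<1$, and hence $\max J(a)\in T_{\beta_i}$.

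Choose an obstacle $a$ for which $t=\max J(a)$ is largest, and let $\sigma_i$ be the horizontal simplex following $\beta_i(t)$ in the column over $\beta_i$. The intervals of all vertices of $\sigma_i$ contain $t$. These vertices are therefore adjacent to $a$, which proves~(\ref{distance}). By construction, a simplex $\sigma$ of the column over $\beta_i$ satisfies $\sigma_j\prec\sigma$ for all $j\Rightarrow i$ if and only if $\sigma$ equals $\sigma_i$ or comes after it. In particular, $y\in P$.

We now contract $P$ to $y$. Let $i_1,\ldots,i_s$ be the elements of $S$ in the order $\omega_0$, and let $P_k\subseteq P$ be the subspace where $x_{i_1}=y_{i_1},\ldots,x_{i_k}=y_{i_k}$. Thus $P_0=P$ and $P_s=\{y\}$. Put $i=i_k$. If $i$ is grounded, then $P_k=P_{k-1}$. Otherwise, for $x\in P_{k-1}$ we have $x_j=y_j$ for all $j\Rightarrow i$. By the previous paragraph, $x_i$ lies at or above $y_i$ on the ray over $z_i$, and the conditions for the arrows $j\Rightarrow i$ continue to hold as $x_i$ slides down to $y_i$. The conditions for the arrows $i\Rightarrow j$ persist by Lemma~\ref{monotone}(b), and the carrier of $x_i$ continues to avoid $v$. Sliding $x_i$ linearly in height thus deformation retracts $P_{k-1}$ onto $P_k$.
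\end{proof}

By Lemmas~\ref{continuous} and~\ref{discrete}, the top map in~(\ref{square}) is a weak equivalence. By Lemma~\ref{forget}, so is $D_\Omega\hookrightarrow C_\Omega$. This completes the proof of Theorem~\ref{general}, and with it the proofs of Theorems~\ref{main} and~\ref{criterion}.

\section{Counting cells}\label{counting}

We prove Theorem~\ref{limits} by computing Euler characteristics. Put $s(\sigma)=(-1)^{\dim\sigma}$. A \emph{signed count} of simplices or cells weights each of them by $(-1)$ to the power of its dimension.

\subsection{Optimality of the bound}

\begin{proof}[Proof of Theorem~\ref{limits}(I)]
Let $n=2^j+2$. For $d=1$, take $K$ to be an edge. Then $\sd^jK$ has $n-1$ vertices, so the discrete space is empty, while $\chi(\F(K,n))=n!$.

Let $d\geq2$. Start with an edge $E=\{u,w\}$, and attach $k_1$ simplices of dimension $d$ at $u$, another $k_2$ at $w$, and $k_3\geq1$ along $E$. These simplices, called \emph{pages}, share no vertices other than $u$ and $w$. The resulting complex $K$ is pure and contractible. For $l\in\{j,j+1\}$, put
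$$f_l(k_1,k_2,k_3)=\chi(\DF(\sd^lK,n)).$$
Since $n\leq2^{j+1}+1$, Theorem~\ref{main} gives $f_{j+1}=\chi(\F(K,n))$. So it suffices to show that $f_j$ and $f_{j+1}$ are different polynomials.

A simplex of $\sd^lK$ that is not in $E$ lies in exactly one page. Grouping cells according to the pages they use shows that $f_l$ is a polynomial of degree at most $n$, and that only cells using $n$ different pages contribute in degree $n$. Fix distinct pages $\Pi_1,\ldots,\Pi_n$, attached along $E_1=\{u\}$, $E_2=\{w\}$ and $E_3=\cdots=E_n=E$. The coefficient of $k_1k_2k_3^{n-2}$ in $f_l$ is $n(n-1)c_l$, where $c_l$ is the signed count of the cells $\sigma_1\times\cdots\times\sigma_n$ with $\sigma_i$ in $\Pi_i$ but not in $E$.

The \emph{trace} of a simplex of $\sd^l\Pi_i$ is the set of its vertices that lie in $E$. It is empty or a simplex of $\sd^lE_i$, and simplices from different pages are disjoint if and only if their traces are. Let $\rho$ be empty or a simplex of $\sd^lE_i$. Its link in $\sd^l\Pi_i$ is a ball, so $\sum_{\sigma\supseteq\rho}(-1)^{\#\sigma}=0$, where the empty set is allowed as a value of $\sigma$. By inclusion-exclusion, the same sum over the $\sigma$ with trace exactly $\rho$ vanishes too. Discarding the term $\sigma=\rho$, we find that the signed count of the simplices with trace $\rho$ that are not in $E$ is $(-1)^{\#\rho}$. Sorting cells by the set $I$ of indices with nonempty trace now gives
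$$c_l=\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{\#I}\,\chi\big(\DF_{G_I}(\sd^lE_i)\big),$$
where $G_I$ is the complete graph on $I$.

For proper subsets $I$, the summand is the same for $l=j$ and $l=j+1$, by Theorem~\ref{general}. For $I=\{1,\ldots,n\}$, the space is empty when $l=j$. When $l=j+1$, Theorem~\ref{general} shows that it is equivalent to the space of $n-2$ distinct ordered points in an open interval, whose Euler characteristic is $(n-2)!$. Hence $c_j\neq c_{j+1}$.
\end{proof}

\subsection{Fine subdivisions with the wrong homology}

\begin{proof}[Proof of Theorem~\ref{limits}(II)]
Let $d=\dim K$, and fix a $d$-simplex $\Delta$ of the given subdivision. A vertex of a further subdivision is called \emph{inner} if it lies in the interior of $\Delta$. After enough barycentric subdivisions we reach a flag complex $L_0$ with a $d$-simplex $F_1$ and a set $Q$ of $n-3$ vertices such that every vertex within distance two of $F_1$ is inner and is not in $Q$.

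The boundary $O$ of the $(d+1)$-dimensional cross-polytope is a flag $d$-sphere. Subdivide $F_1$ by replacing it with the Schlegel diagram of $O$, that is, with the complement of an open facet of $O$. Let $F_2$ be the opposite facet, subdivide it in the same way, and so on. After $N$ steps we get a subdivision $L_N$ of $L_0$. The sets $F_1,\ldots,F_N$ are pairwise disjoint, and they are not simplices of $L_N$, although their proper faces are. Adding them back gives a complex $\widehat L_N$, obtained by gluing $L_0$ and $N$ copies of $O$ in a chain along simplices. So $\widehat L_N$ is flag, and each $F_k$ is a maximal simplex of it. We claim that
\begin{equation}\label{euler}
\chi(\DF(L_N,3))=\chi(\DF(L_0,3))+(-1)^{d+1}\big(2^{d+1}-3+(-1)^d\big)N.
\end{equation}

For a set $W$ of vertices of $L_N$, let $e(W)=\sum_{\tau\cap W\neq\varnothing}s(\tau)$. Put $\chi=\chi(K)$ and
$$P_k=\sum_\sigma s(\sigma)\,e(\sigma)^k,\qquad U=\sum_{\sigma\cap\sigma'\neq\varnothing}s(\sigma)\,s(\sigma')\,e(\sigma\cup\sigma').$$
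The signed count of the simplices meeting both $\sigma$ and $\sigma'$ is $e(\sigma)+e(\sigma')-e(\sigma\cup\sigma')$. So the signed count of the pairwise intersecting triples is $2P_2-U$. Inclusion-exclusion over the three disjointness conditions gives
$$\chi(\DF(L_N,3))=\chi^3-3\chi P_1+3P_2-(2P_2-U)=\chi^3-3\chi P_1+P_2+U.$$

A simplex $\rho$ with inner vertices has a spherical link, so that
\begin{equation}\label{star}
\sum_{\tau\supseteq\rho}s(\tau)=(-1)^d.
\end{equation}
By inclusion-exclusion, $e(W)=(-1)^d\chi(L_N[W])$ whenever $W$ consists of inner vertices. Now write
\begin{align*}
P_k&=(-1)^{dk}\chi+\sum_\sigma s(\sigma)\big(e(\sigma)^k-(-1)^{dk}\big),\\
U&=(-1)^dP_1+\sum_{\sigma\cap\sigma'\neq\varnothing}s(\sigma)\,s(\sigma')\big(e(\sigma\cup\sigma')-(-1)^d\big).
\end{align*}
If the set $\sigma$, respectively $\sigma\cup\sigma'$, contains a vertex that is not inner, then it misses $F_1$ and all the new vertices. The corresponding terms are therefore independent of $N$. The remaining terms in the first sum vanish, so $P_1$ and $P_2$ are independent of $N$.

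In a remaining term of the second sum, put $W=\sigma\cup\sigma'$. By flagness, $\widehat L_N[W]$ is a cone on any common vertex of $\sigma$ and $\sigma'$. Since $\#W\leq2d+1$, the set $W$ contains at most one $F_k$. If it contains none, the term vanishes. If it contains $F_k$, then $\chi(L_N[W])=1-(-1)^d$, and the term is $-s(\sigma)s(\sigma')$.

In the latter case, a common vertex of $\sigma$ and $\sigma'$ spans a simplex of $\widehat L_N$ together with $F_k$, so it belongs to $F_k$. The pairs in question are thus exactly those for which $A=\sigma\cap F_k$ and $A'=\sigma'\cap F_k$ are proper subsets of $F_k$ with $A\cup A'=F_k$ and $A\cap A'\neq\varnothing$. By~(\ref{star}), the signed count of the simplices $\sigma$ with a given such $A$ is
$$\sum_{A\subseteq A''\subsetneq F_k}(-1)^{\#A''-\#A}(-1)^d=(-1)^{\#A}.$$
So $F_k$ contributes
$$-\sum_{A,A'}(-1)^{\#A+\#A'}=(-1)^d\sum_{A,A'}(-1)^{\#(A\cap A')}=(-1)^d\big(3-2^{d+1}+(-1)^{d+1}\big).$$
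The last equality is inclusion-exclusion over the ordered partitions of $F_k$ into the three nonempty sets $A-A'$, $A'-A$ and $A\cap A'$. This proves~(\ref{euler}). The coefficient of $N$ is nonzero for $d\geq2$, so the rational homology of $\DF(L_N,3)$ has unbounded dimension.

It remains to pass from three points to $n$. Filter the relative cellular chain complex of the pair $\big(\DF(L_N,3),\DF(L_N-Q,3)\big)$ by the total number of vertices in those coordinates of a cell that meet $Q$. The associated graded complex is a direct sum of shifted cellular chain complexes of spaces $\DF(L_N-W,k)$. Here $W$ is the union of $Q$ with the coordinates that meet $Q$, and $k\leq2$ is the number of other coordinates. The list of summands does not depend on $N$. Moreover $W$ misses $F_1$, so $L_N-W$ is a subdivision of $L_0-W$. By the case $j=0$ of Theorem~\ref{main}, the homology of each summand is independent of $N$. Thus the relative homology has bounded dimension, and the map
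$$H_*(\DF(L_N-Q,3);\mathbb{Q})\to H_*(\DF(L_N,3);\mathbb{Q})$$
has unbounded rank. This map factors through $H_*(\DF(L_N,n);\mathbb{Q})$: add $n-3$ stationary points at the vertices of $Q$, and then forget them. Hence the sum of the Betti numbers of $\DF(L_N,n)$ is unbounded.
\end{proof}

\end{document}
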